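\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Bcris}{\mathrm{B}_{\mathrm{cris}}}
\newcommand{\Bst}{\mathrm{B}_{\mathrm{st}}}
\newcommand{\Dst}{\mathrm{D}_{\mathrm{st}}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\tom}{\widetilde{\omega}}
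\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Rcris}{R^{\Box,\eta,\mathrm{cris},\tau}_{\rhobar}}
\newcommand{\Rord}{R^{\mathrm{ord}}}
\newcommand{\Rtri}{R^{\triangle}}

\title[Unit roots and deformation rings]{Unit roots and ordinary potentially crystalline deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rhobar:G_{\Qp}\to\GL_3(\F)$ be ordinary and generic. Levin and Morra proved that its potentially crystalline deformation ring, for Hodge--Tate weights $(0,1,2)$ and a principal series type matched to the diagonal of $\rhobar$, is formally smooth if it is non-zero. We give a short proof which works for $\GL_n$, needs less genericity, and includes the non-vanishing. A single vector in the mod $p$ Kisin module of a lift forces the crystalline Frobenius to have a unit eigenvalue. It follows that every lift is ordinary, and Galois cohomology then computes the ring.
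\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Breuil--M\'ezard conjecture \cite{BM,EG} describes the special fibre of a potentially crystalline deformation ring in terms of Serre weights. When a single weight contributes, with multiplicity one, the ring should be formally smooth. Levin and Morra \cite{LM} verified this for a class of ordinary three-dimensional representations. The purpose of this note is to prove their theorem without deforming any object of integral $p$-adic Hodge theory.

Let $E/\Qp$ be a finite extension with ring of integers $\cO$ and residue field $\F$. Let $G$ be the absolute Galois group of $\Qp$ and $I$ its inertia subgroup. We assume that $p$ is odd and $p>n$, and consider a continuous representation $\rhobar:G\to\GL_n(\F)$ with
\begin{equation}\label{shape}
\rhobar|_I\cong
\begin{pmatrix}
\omega^{a_{n-1}+n-1}&\cdots&*&*\\
&\ddots&\vdots&\vdots\\
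&&\omega^{a_1+1}&*\\
&&&\omega^{a_0}
\end{pmatrix}.
\end{equation}
Here $\omega$ is the mod $p$ cyclotomic character, and the integers $a_i$ satisfy
\begin{equation}\label{generic}
a_j-a_i+r\not\equiv0\pmod{p-1}\qquad\text{whenever $i<j$ and $0\le r\le n-1$.}
\end{equation}
Let $\tom$ be the Teichm\"uller lift of $\omega$, and put
\[
\eta=(0,1,\dots,n-1),\qquad \tau=\tom^{a_0}\oplus\dots\oplus\tom^{a_{n-1}}.
\]
A representation is \emph{of type $(\eta,\tau)$} if it is potentially crystalline with Hodge--Tate weights $\eta$ and inertial type $\tau$. Let $\Rcris$ be Kisin's framed deformation ring for the lifts of $\rhobar$ of this type.

\begin{theo}[Theorem \ref{main}]\label{theo1}
Assume \eqref{shape} and \eqref{generic}. Then $\Rcris$ is non-zero and formally smooth over $\cO$, of relative dimension $n^2+n(n-1)/2$.
\end{theo}

The main theorem of Levin and Morra \cite[Theorem 1.2]{LM} is the case
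\[
n=3,\qquad a_1-a_0>3,\qquad a_2-a_1>3,\qquad a_2-a_0<p-4,
\]
with the non-vanishing taken as a hypothesis. Indeed, these inequalities put all the integers in \eqref{generic} between $4$ and $p-3$, and the relative dimension is $9+3=12$.

We deduce Theorem \ref{theo1} from a statement about one lift at a time.

\begin{theo}[Theorem \ref{ordinary}]\label{theo2}
Assume \eqref{shape} and \eqref{generic}. Then every lift of $\rhobar$ of type $(\eta,\tau)$ is ordinary.
\end{theo}

The idea is as follows. After a twist, $\rhobar$ has a non-zero invariant linear form $\ell$. For some $r\in[0,n-1]$, the element $u^r\ell$ is a primitive vector of the mod $p$ Kisin module of the lift. The descent datum acts on this vector by $\omega^r$, so \eqref{generic} forces $r=0$. Since Frobenius fixes $\ell$, the crystalline Frobenius of the lift has a unit eigenvalue. This gives an unramified quotient, and we repeat the argument with the kernel.

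Let us compare this with earlier proofs. Levin and Morra put strongly divisible modules in a normal form (a gauge basis) by a $p$-adic iteration. They then solve for the monodromy operator modulo $p$, and identify a deformation space of such modules with the Galois deformation space by Fontaine--Laffaille theory. Later work uses Kisin modules and proves formal smoothness for all extremal shapes when the type is generic: see \cite{LLLM} for $n=3$, \cite[Theorem 3.4.1]{LLL} for semisimple $\rhobar$, and \cite{OBW,LLMPQ} in general. Those papers treat many more types and base fields than we do, and for sufficiently generic $\tau$ it is only the proof of Theorem \ref{theo1} that is new. They too introduce coordinates on families of modules and analyse the monodromy condition in these coordinates. Our proof needs no normal form, no monodromy equation and no moduli space of modules. From integral $p$-adic Hodge theory it uses only the Kisin module of a single lattice.

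Several ingredients are borrowed. That the lifts are ordinary was found by Levin and Morra for $n=3$, as a consequence of their normal form. The determination of $r$ is a version of the rank one computation in \cite[\S3.1]{LM}, of a kind that goes back to Raynaud \cite{Ray}. Reading ordinarity from a mod $p$ Kisin module is an idea used by Kisin in the Barsotti--Tate case \cite{Kis09}, and the passage from a unit eigenvalue to an unramified character is classical. The computation of the ordinary deformation ring is standard, cf.\ \cite[\S2.4.2]{CHT} and \cite[\S3.1]{GG}; we include it in full.

\begin{rmk}
In \cite[\S5]{LM} it is reported that the non-vanishing for $n=3$ was obtained by Gao, and is also addressed in \cite{LLLM}. The ordinarity statement \cite[Theorem 1.4]{LM} is formulated for a larger range of triples than the main theorem, without the bound $a_2-a_0<p-4$. Theorem \ref{theo2} covers these additional triples except when $a_2-a_0\in\{p-3,p-2,p-1\}$, where we make no claim.
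\end{rmk}

In \S2 we state the results of $p$-adic Hodge theory that we use. Theorem \ref{theo2} is proved in \S3, and Theorem \ref{theo1} in \S4.

\subsection{Notations}
Let $\varpi$ be a uniformizer of $\cO$. A bar denotes reduction modulo $\varpi$, and $\vee$ denotes the linear dual. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. (In \cite{LM} it has weight $-1$, but the lifts of Hodge type $(0,1,2)$ studied there are the same as ours: they have the weights of $1\oplus\varepsilon\oplus\varepsilon^2$.)

Put $e=p-1$, $K=\Qp(\pi)$ with $\pi^e=-p$, and $\Delta=\Gal(K/\Qp)$. Then $g(\pi)=\tom(g)\pi$ for $g\in G$. If an $E$-representation $V$ of $G$ is semistable over $K$, then $\Dst(V)=(\Bst\otimes_{\Qp}V)^{G_K}$ is an $E$-vector space of the same dimension as $V$. It carries $E$-linear operators $\varphi$ and $N$, which commute with $\Delta$. The inertial type of $V$ is $\Dst(V)$, viewed as a representation of $I$ through $I\twoheadrightarrow\Delta$. A potentially crystalline representation whose inertial type is a sum of powers of $\tom$ is crystalline over $K$.

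\section{Results from $p$-adic Hodge theory}

Choose elements $\pi_k$ with $\pi_0=\pi$ and $\pi_{k+1}^p=\pi_k$. Let $K_\infty=\bigcup_kK(\pi_k)$, and let $G_\infty\subset G$ be the subgroup fixing every $\pi_k^e$. Then $G_\infty/G_{K_\infty}=\Delta$. The Teichm\"uller element $u=[(\pi_k)_k]\in\Ainf$ satisfies
\[
\varphi(u)=u^p,\qquad g(u)=\tom(g)u\quad(g\in G_\infty).
\]
These formulas define $\cO$-linear actions of $\varphi$ and $\Delta$ on $\cO[\![u]\!]$. Both $\varphi$ and $G_\infty$ act on the separable closure $\Fp(\!(u)\!)^{\mathrm{sep}}$, taken inside the fraction field of $\Ainf/p$.

\begin{theo}[Kisin]\label{kisin}
Let $V$ be an $E$-representation of $G$ which is crystalline over $K$, with Hodge--Tate weights in $[0,h]$. Let $T\subset V$ be a $G$-stable $\cO$-lattice, and put $D=(\Bcris\otimes_{\Qp}V^\vee)^{G_K}$. There is a finite free $\cO[\![u]\!]$-module $\fM$, with commuting semilinear actions of $\varphi$ and $\Delta$, such that:
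\begin{itemize}
\item[(a)] if $C$ is the matrix of $\varphi$ in any basis, then $BC=(u^e+p)^h\,\mathrm{Id}$ for some matrix $B$ over $\cO[\![u]\!]$;
\item[(b)] $(\fM/u\fM)[1/p]\cong D$;
\item[(c)] $\Mbar[1/u]\cong\big(\Fp(\!(u)\!)^{\mathrm{sep}}\otimes_{\Fp}\Tbar^\vee\big)^{G_{K_\infty}}$.
\end{itemize}
Both isomorphisms commute with $\varphi$ and $\Delta$.
\end{theo}

\begin{proof}
Apart from the actions of $\cO$ and $\Delta$, this is \cite[Corollary 1.3.15, Proposition 2.1.5, Lemma 2.1.15]{Kis06}. Adding these actions is standard (cf.\ \cite{CL}), and we recall how it is done.

Kisin's module is the unique $\varphi$-stable free $\Zp[\![u]\!]$-lattice of finite height in Fontaine's \'etale $\varphi$-module of $T^\vee|_{G_{K_\infty}}$ \cite[Proposition 2.1.12]{Kis06}. The reduction of this \'etale $\varphi$-module is the right side of (c). By uniqueness, $\fM$ is stable under $\Delta$, which fixes $u^e+p$, and under $\cO^\times$, hence under $\cO$. It has depth two, so it is free over $\cO[\![u]\!]$.

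Let $\cH\subset\Bcris$ be the ring of series in $\Qp[\![u]\!]$ that converge on the open unit disc. The isomorphism (b) is the composite
\[
(\fM/u\fM)[1/p]\longrightarrow\cH\otimes_{\Zp[\![u]\!]}\fM\longrightarrow\Bcris\otimes_{\Zp}T^\vee,
\]
whose image is $D$ \cite[proof of Proposition 2.1.5]{Kis06}. The first map is the unique $\varphi$-equivariant section of reduction modulo $u$ \cite[Lemma 1.2.6]{Kis06}. The second comes from the inclusion $\fM\subset\Ainf\otimes_{\Zp}T^\vee$. Both therefore commute with $\cO$ and $G_\infty$.
\end{proof}

We also use Fontaine's equality \cite[Th\'eor\`eme 5.3.7]{Fon}
\begin{equation}\label{fontaine}
(\Fil^0\Bcris)^{\varphi=1}=\Qp,
\end{equation}
and the semistability of ordinary representations.

\begin{theo}[{\cite{PR}, \cite[Proposition 1.28]{Nek}}]\label{semistable}
Let $V=V_0\supset\dots\supset V_n=0$ be $p$-adic representations of $G_K$. If the inertia group of $K$ acts on each $V_i/V_{i+1}$ by $\varepsilon^i$, then $V$ is semistable.
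\end{theo}

\section{Ordinary lifts}

This section contains the main step, a criterion for lifting a trivial quotient to characteristic zero. Theorem \ref{theo2} follows from it by induction.

\subsection{A unit eigenvalue of Frobenius}

\begin{prop}\label{unitroot}
Let $V$, $T$ and $h$ be as in Theorem \ref{kisin}. Assume that the inertial type of $V$ contains the trivial character exactly once, and contains none of $\tom^{-1},\dots,\tom^{-h}$. If $\Tbar$ has a non-zero $G$-invariant linear form, then $T$ has an unramified quotient which is free of rank one over $\cO$.
\end{prop}

\begin{proof}
By Theorem \ref{kisin}(c), the linear form is a non-zero element $\ell\in\Mbar[1/u]$ fixed by $\varphi$ and $\Delta$. Let $r$ be the integer for which $m=u^r\ell$ lies in $\Mbar$ but not in $u\Mbar$. Then
\[
\varphi(m)=u^{er}m,\qquad g(m)=\omega(g)^r\,m\quad(g\in\Delta).
\]
Complete $m$ to a basis of $\Mbar$. The first column of the matrix of $\varphi$ is $(u^{er},0,\dots,0)^t$. Hence $r\ge0$, and (a) shows that $u^{er}$ divides $u^{eh}$, so $r\le h$.

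The character $\omega^r$ occurs in $\Mbar/u\Mbar$. Since $\Delta$ has order prime to $p$, (b) shows that $\tom^r$ occurs in $D$, which is the dual of the inertial type. Our assumption now forces $r=0$. Thus the image of $m$ in $\Mbar/u\Mbar$ is a non-zero vector fixed by $\varphi$ and $\Delta$.

By (b) and our assumption, $(\fM/u\fM)^\Delta$ is free of rank one over $\cO$. Let $\lambda\in\cO$ be the scalar by which $\varphi$ acts on it. Its reduction modulo $\varpi$ is $(\Mbar/u\Mbar)^\Delta$, which contains the image of $m$. Hence $\lambda\equiv1\pmod\varpi$, and $\varphi$ acts on the line $D^\Delta$ by a unit.

Twisting $V$ by an unramified character multiplies $\varphi$ by any prescribed unit and does not affect the conclusion. We may therefore assume that there is a non-zero $d\in D^\Delta$ with $\varphi(d)=d$. The Hodge--Tate weights of $V$ are non-negative, so $D\subset\Fil^0\Bcris\otimes_{\Qp}V^\vee$. By \eqref{fontaine}, $d$ lies in $V^\vee$. As it is fixed by $G_K$ and by $\Delta$, it is a $G$-invariant linear form on $V$, and $d(T)$ is the required quotient.
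\end{proof}

\begin{rmk}
None of the characters $\tom^{-r}$ with $1\le r\le h$ can be allowed. The character $\varepsilon^r\tom^{-r}$ has weight $r$, inertial type $\tom^{-r}$ and trivial reduction, but it is ramified.
\end{rmk}

\subsection{Proof of Theorem \ref{theo2}}

From now on we assume \eqref{shape} and \eqref{generic}. After conjugating $\rhobar$, we may take \eqref{shape} to be an equality. The \emph{standard flag} is the decreasing flag whose $i$-th step is spanned by the first $n-i$ basis vectors.

The characters $\omega^{a_j+j}$ of $I$ are pairwise distinct by \eqref{generic}. This has the following consequence for each $i$.
\begin{itemize}
\item[(U)] A finite-dimensional $\F$-representation $W$ of $I$ has at most one subrepresentation $W'$ such that the constituents of $W'$ are among the $\omega^{a_j+j}$ with $j\ge i$, and those of $W/W'$ are among the $\omega^{a_j+j}$ with $j<i$.
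\end{itemize}
Indeed, if $W''$ is another one, the maps $W'\to W/W''$ and $W''\to W/W'$ vanish. In particular, as $I$ is normal in $G$ and $\omega$ is a character of $G$, the standard flag of $\F^n$ is $G$-stable. So $\rhobar$ is upper triangular. We write $\chibar_{n-1},\dots,\chibar_0$ for its diagonal characters.

\begin{defi}
A lift $\rho:G\to\GL_n(A)$ of $\rhobar$ to a local $\cO$-algebra $A$ is \emph{ordinary} if there is a $G$-stable flag of direct summands $A^n=T_0\supset\dots\supset T_n=0$, lifting the standard flag, such that $I$ acts on $T_i/T_{i+1}$ by $\varepsilon^i\tom^{a_i}$. It is \emph{triangular} if the standard flag of $A^n$ has these properties.
\end{defi}

\begin{theo}\label{ordinary}
Let $\cO'$ be the ring of integers in a finite extension of $E$. Every lift $\rho:G\to\GL_n(\cO')$ of $\rhobar$ of type $(\eta,\tau)$ is ordinary.
\end{theo}

\begin{proof}
We may assume that $\cO'=\cO$. We use induction on $n$, the case $n=0$ being empty. Let $T=\cO^n$ be the space of $\rho$, and let $\psi$ be the Teichm\"uller lift of $\chibar_0$. The reduction of $T\otimes\psi^{-1}$ has a non-zero invariant linear form, and the inertial type of $T\otimes\psi^{-1}$ is $\bigoplus_j\tom^{a_j-a_0}$. By \eqref{generic} and the inequality $n<p$, Proposition \ref{unitroot} applies with $h=n-1$. Hence $T$ has a quotient $T/T_1$, free of rank one, on which $I$ acts by $\tom^{a_0}$.

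By (U), $\Tbar_1$ is the first step of the standard flag. The representation $T_1\otimes\varepsilon^{-1}$ is crystalline over $K$, with weights $0,\dots,n-2$ and inertial type $\bigoplus_{j\ge1}\tom^{a_j}$. It therefore satisfies the hypotheses of the theorem in dimension $n-1$, for the integers $a_1,\dots,a_{n-1}$. By induction it is ordinary, and this supplies the rest of the flag.
\end{proof}

\section{Potentially crystalline deformation rings}

It remains to show that the ordinary lifts form a smooth family and are all of type $(\eta,\tau)$. Put $\delta=n(n-1)/2$. Let $R^\Box$ be the universal lifting ring of $\rhobar$. Let $\Rtri$ be its quotient classifying triangular lifts: it is obtained by killing the entries below the diagonal and prescribing the diagonal entries on $I$.

\begin{lem}\label{triangular}
The ring $\Rtri$ is a power series ring over $\cO$ in $n^2$ variables.
\end{lem}

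\begin{proof}
Let $\fn$ be the space of strictly upper triangular matrices over $\F$, on which $G$ acts by conjugation through $\rhobar$. Its constituents are the characters $\chibar_j\chibar_i^{-1}$ with $i<j$. Taking $r=j-i$ and $r=j-i-1$ in \eqref{generic} shows that none of them is $1$ or $\omega$. Hence $H^0(G,\fn)=0$, and $H^2(G,\fn)=0$ by local Tate duality. The Euler characteristic formula gives $\dim H^1(G,\fn)=\delta$, so the space of cocycles $Z^1(G,\fn)$ has dimension $2\delta$.

Let $A$ be an Artinian local $\cO$-algebra with residue field $\F$, let $J$ be a proper ideal killed by the maximal ideal, and let $\rho$ be a triangular lift to $A/J$. The diagonal characters of $\rho$ are unramified twists of the $\varepsilon^i\tom^{a_i}$, so they lift to characters of the same form over $A$. Choose any such lifts. Then choose a continuous upper triangular map $s:G\to\GL_n(A)$ which lifts $\rho$ and has these characters on its diagonal. The function $s(g)s(g')s(gg')^{-1}-1$ is a $2$-cocycle with values in $\fn\otimes_\F J$, hence a coboundary. We can therefore modify $s$ into a homomorphism lifting $\rho$, still upper triangular and with the same diagonal. Thus $\Rtri$ is formally smooth over $\cO$.

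For $A=\F[t]/(t^2)$, the same argument shows that the tangent space maps onto the $n$-dimensional space of unramified deformations of the diagonal. The kernel is $Z^1(G,\fn)$. So the tangent space has dimension $n+2\delta=n^2$.
\end{proof}

Let $\rho^\triangle$ be the universal triangular lift. Let $Y$ be the unipotent lower triangular matrix whose entries below the diagonal are variables $y_1,\dots,y_\delta$, and put
\[
\Rord=\Rtri[\![y_1,\dots,y_\delta]\!].
\]
The lift $Y\rho^\triangle Y^{-1}$ defines a homomorphism $R^\Box\to\Rord$. By a \emph{point} of one of our rings we mean a local $\cO$-algebra homomorphism to the ring of integers $\cO'$ of a finite extension of $E$.

\begin{lem}\label{closed}
The map $R^\Box\to\Rord$ is surjective, and the points of $\Rord$ are exactly the ordinary lifts to the rings $\cO'$.
\end{lem}

\begin{proof}
Over a local ring, a flag lifting the standard flag is the image of the standard flag under a unique unipotent lower triangular matrix that reduces to the identity. So $\Rord$ classifies lifts together with a flag that makes them ordinary, which gives the second assertion. Over $\F[t]/(t^2)$ the flag is determined by the lift, by (U). The induced map of tangent spaces is therefore injective, which gives the first assertion.
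\end{proof}

\begin{lem}\label{converse}
Every ordinary lift $\rho:G\to\GL_n(\cO')$ is of type $(\eta,\tau)$.
\end{lem}

\begin{proof}
Let $V=\rho[1/p]$. As $\tom$ is trivial on $G_K$, Theorem \ref{semistable} shows that $V$ is semistable over $K$. Its Hodge--Tate weights and inertial type can be read from the graded pieces of the flag, and they are $\eta$ and $\tau$. The characters $\tom^{a_i}$ are distinct by \eqref{generic}, so the eigenspaces of $\Delta$ in $\Dst(V)$ are lines. The nilpotent operator $N$ preserves each of them. Hence $N=0$, and $V$ is crystalline over $K$.
\end{proof}

Recall that $\Rcris$ is the reduced, $\cO$-flat quotient of $R^\Box$ whose points are the lifts of type $(\eta,\tau)$ \cite[Corollary 2.7.7 and Theorem 3.3.8]{Kis08}.

\begin{theo}\label{main}
We have $\Rcris=\Rord$ as quotients of $R^\Box$. In particular, $\Rcris$ is a power series ring over $\cO$ in $n^2+n(n-1)/2$ variables.
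\end{theo}

\begin{proof}
By Lemmas \ref{triangular} and \ref{closed}, $\Rord$ is a quotient of $R^\Box$ and a power series ring over $\cO$ in $n^2+\delta$ variables. In particular it is reduced and $\cO$-flat. By Theorem \ref{ordinary} and Lemmas \ref{closed} and \ref{converse}, it has the same points as $\Rcris$. The ring $R^\Box[1/p]$ is Jacobson, and its residue fields at maximal ideals are finite over $E$. Hence a reduced, $\cO$-flat quotient of $R^\Box$ is determined by its points, and the two quotients are equal.
\end{proof}

\end{document}
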